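# Exact statistical transmutation of multicomponent bosons in a moat band

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that contact repulsion gives bosons in a two-dimensional moat band the equation of state of free fermions, provided they have enough internal states. For $\mathcal N$ internal states and density $n\to0$, the ground-state energy per particle is asymptotic to $\pi^2n^2/6Mk_0^2$ whenever $\mathcal Nn\to\infty$. A state with a step-like velocity distribution attains this value. For $\mathcal N\le1/n$ the energy is $(n^2/\mathcal N)^{2/3}$, up to a factor $n^{o(1)}$. The exponent of the threshold is therefore sharp, and the $n^2\log^2n$ law proposed for spinless bosons cannot hold.

---

Impenetrable bosons on a line have exactly the energy of free fermions [1]. Is there an equally exact statement in two dimensions? A natural setting is a moat band, whose minimum is a closed curve and whose density of states is that of a one-dimensional (1D) system. Sedrakyan, Galitski and Kamenev [2], following Ref. [3], proposed to create such a band by Floquet driving. They assigned the energy $n^2\log^2n$ per particle to a flux-attached state of spinless bosons, well below the earlier $n^{4/3}$ estimate for a fragmented condensate [4]. A Floquet moat has since been realized [5], and the flux-attached state has been studied by Monte Carlo [6] and compared with exciton condensates [7]. These works compare approximate energies of candidate states and give no lower bound.

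In this paper we bound the true ground-state energy from both sides. Transmutation does occur, with the exact free-fermion coefficient and no logarithm. The antisymmetric factor that makes it possible is supplied by internal states, rather than by attached flux.

We use the Hamiltonian of Ref. [2], with the on-site interaction in normal order:

$$H=\sum_i\epsilon(\hat{\bf k}_i)+\frac{2g}{M}\sum_{i<j}\delta_{{\bf r}_i,{\bf r}_j},\qquad \epsilon({\bf k})=\frac{(|{\bf k}|-k_0)^2}{2M}.\tag{1}$$

Here ${\bf r}_i\in\mathbb Z^2$, ${\bf k}\in[-\pi,\pi]^2$, and $g>0$ and $0<k_0<\pi/2$ are fixed. Each boson carries a color $\sigma=1,\dots,\mathcal N$ on which $H$ does not act. The spinless problem is $\mathcal N=1$. Let $e_{\mathcal N}(n)$ be the ground-state energy per particle in the thermodynamic limit. Free spinless fermions fill the annulus $\big||{\bf k}|-k_0\big|\le\pi n/k_0$ and have energy per particle

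$$e_F(n)=\frac{\pi^2n^2}{6Mk_0^2}.\tag{2}$$

Our main result is that no number of colors allows the bosons to go below this value,

$$\liminf_{n\to0}\ \inf_{\mathcal N\ge1}\ \frac{e_{\mathcal N}(n)}{e_F(n)}\ \ge 1,\tag{3}$$

and that sufficiently many colors allow them to reach it:

$$\frac{e_{\mathcal N}(n)}{e_F(n)}\to1\qquad\text{as } n\to0,\ \ \mathcal Nn\to\infty.\tag{4}$$

We also determine the crossover. For every $\gamma>0$ there is $c_\gamma>0$ such that, for small $n$,

$$c_\gamma\,n^{\gamma}\Big(\frac{n^2}{\mathcal N}\Big)^{2/3}\le e_{\mathcal N}(n)\le C\Big(\frac{n^2}{\mathcal N}\Big)^{2/3},\qquad 1\le\mathcal N\le\frac1n.\tag{5}$$

The proofs are in the Supplementary material.

Both upper bounds come from tiling the plane with rectangles, each holding $m\le\mathcal N$ bosons in the state

$$\Phi\propto\det_{a,i}\big[\varphi_a({\bf r}_i)\big]\ \det_{a,i}\big[\delta_{a,\sigma_i}\big].\tag{6}$$

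The $\varphi_a$ are the $m$ lowest orbitals of the rectangle. The color determinant replaces the Chern–Simons phase of Ref. [2]: it restores Bose symmetry, and it costs no kinetic energy. The interaction energy vanishes. For $\mathcal N=1$ this is the anisotropic crystal of Berg, Rudner and Kivelson [8]. Color singlets have also been used for bosons in exactly flat bands [9].

The main work is the lower bound, since bosons have no Pauli principle to start from. The mechanism is as follows. Two points of the moat are determined by their sum, unless they are opposite. The contact term therefore acts on the whole spatially symmetric amplitude of two crossing wave packets, and forces it to be small. Antisymmetry is transitive, so two particles that cross a common third are antisymmetric with each other. This makes each ray of wave packets an impenetrable 1D gas, and the sum of Girardeau's energies over all rays is Eq. (2). A decomposition of the moat into 1D patches was used earlier for bosonization [10]. Here the impenetrability is derived from $H$.

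For $\mathcal N=1$, Eq. (5) gives the exponent $4/3$ of Refs. [4,8]. In particular, no spinless state of (1) has energy $n^2\log^2n$. The calculation in Ref. [2] puts the mean of the gauge-field fluctuation under the square root in $|{\bf k}|$, which omits its variance. This appears to explain the discrepancy, although our proof does not rely on it. Equation (5) also shows that the ground state is not a color ferromagnet once $\mathcal N$ grows like a power of $1/n$, unlike that of bosons with an ordinary kinetic energy [11].

Time-of-flight experiments probe the distribution of the speed $v=\big||{\bf k}|-k_0\big|/M$. In the regime (4), the distribution in the state (6) approaches, in $L^1$, the zero-temperature Fermi step

$$\rho(v)=\begin{cases}1/v_F,&0<v<v_F,\\0,&v>v_F,\end{cases}\qquad v_F=\frac{\pi n}{Mk_0}.\tag{7}$$

To conclude, a dilute moat-band Bose gas has the exact free-fermion equation of state when $\mathcal Nn\to\infty$, and does not have it when $\mathcal N\le n^{-1+\gamma}$. Shielded molecules are a proposed source of bosons with many nearly equivalent internal states [12]. Our statements concern the ideal static Hamiltonian (1), so heating and warping of the moat are not treated. The window between the two regimes is resolved only up to $n^{o(1)}$. Equation (7) is proved for the state (6), whose energy is asymptotically exact, and not for every ground state.

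---

# Supplementary material for: Exact statistical transmutation of multicomponent bosons in a moat band

Here we prove Eqs. (3)–(5) and (7). Implicit constants never depend on $n$ or $\mathcal N$. We ignore the rounding of large lengths to integers. The reduction to boxes follows Ref. [13], and the wave packets are those of Fourier analysis on the circle [14].

*Reduction to a box:* Let $E_R(m)$ be the ground-state energy of $m$ bosons confined to a square of side $R$. The ratio $E_R(m)/m$ is nondecreasing in $m$. Indeed, the average of the $(m-1)$-particle Hamiltonians over the omitted particle is at most $(1-1/m)H$. Hence $e_{\mathcal N}(n)$ is nondecreasing in $n$.

Fix a small $\eta>0$. For a smooth cutoff $\chi({\bf r})=\chi_0({\bf r}/R)$, let $\nu$ be the probability density proportional to $|\hat\chi|^2$. Since $\sqrt\epsilon$ is Lipschitz on the Brillouin zone,

$$\epsilon*\nu\le(1+\eta)\epsilon+C_\eta R^{-2}.\tag{S1}$$

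Choose $\chi$ supported in a square of side $R$, such that its translates on a grid of period $R/(1+\eta)$ satisfy $\sum\chi^2=1$. Localize every particle with this partition and average over shifts of the grid. This replaces $\epsilon$ by $\epsilon*\nu$. Dropping the repulsion between different boxes gives

$$(1+\eta)\,e_{\mathcal N}(n)+C_\eta R^{-2}\ \ge\ \inf\frac{\sum_{\rm boxes}E_R(m_{\rm box})}{\sum_{\rm boxes}m_{\rm box}},\tag{S2}$$

where the mean of $m_{\rm box}$ is $nR^2/(1+\eta)^2$.

*Upper bounds:* Let $0\le\chi\le1$ be supported in a rectangle, and put $\Gamma=\chi\,1_\Omega(\hat{\bf k})\,\chi$, with $\Omega$ chosen so that ${\rm tr}\,\Gamma=m$. Since $0\le\Gamma\le1$, the energy of (6) is at most ${\rm tr}\,\epsilon\Gamma$. This equals $m$ times the average of $\epsilon*\nu$ over $\Omega$. Different rectangles hold fixed particle numbers, so their energies add.

If $\mathcal Nn\to\infty$, take a square with $m=nR^2\le\mathcal N$ and $nR\to\infty$. Take $\sum\chi^2\ge(1-\eta)R^2$, and let $\Omega$ be an annulus. Then (S1) gives $e_{\mathcal N}\le(1+O(\eta)+o(1))e_F$, which is the upper bound in (4).

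In this state the occupation $n_{\bf k}=R^{-2}\sum_a|\hat\varphi_a({\bf k})|^2$ is at most 1, by Bessel's inequality. With $\mu=3e_F$,

$$\int|\epsilon-\mu|\,|n_{\bf k}-1_{\epsilon<\mu}|\,d^2k=\int\epsilon\,(n_{\bf k}-1_{\epsilon<\mu})\,d^2k=o(n^3).$$

The set $|\epsilon-\mu|<\eta\mu$ has area $O(\eta n)$. Thus $\int|n_{\bf k}-1_{\epsilon<\mu}|=o(n)$, which proves (7).

If $\mathcal N\le1/n$, take $m=\mathcal N$ and an $\ell\times W$ rectangle with $\ell^3=\mathcal N/n^2$ and $W=n\ell^2$. Then $n\ell W=W^2/\ell=\mathcal N$ and $W\le\ell$. Let $\Omega$ be the set
$$|k_y|\le k_0W/2\ell,\qquad \big|k_x-(k_0^2-k_y^2)^{1/2}\big|\le C/\ell,$$
with $C\asymp1$ fixed by the trace. For ${\bf k}\in\Omega$,
$$\sqrt{\epsilon({\bf k}+\boldsymbol\kappa)}\lesssim\ell^{-1}+|\kappa_x|+|\kappa_y|W/\ell+\kappa_y^2.$$
A smooth cutoff on the rectangle has $\kappa_x$ of order $1/\ell$ and $\kappa_y$ of order $1/W$, in the sense of moments. Therefore $\epsilon*\nu\lesssim\ell^{-2}$ on $\Omega$, which is the upper bound in (5).

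*Wave-packet labels:* From now on $R\asymp1/n$, and $\Psi$ is a state of $m\lesssim R$ bosons in $[0,R]^2$ with energy $E$. Put $\Lambda=R^\delta$ with a small fixed $\delta>0$. In $\Lambda^a$ the exponent $a$ is an absolute constant, which may grow from line to line.

Additive errors smaller than every power of $1/R$ are called negligible and are omitted. They come from integration by parts: if each derivative of a symbol costs a factor $r$, its kernel is negligible beyond distance $\Lambda r$.

Write ${\bf r}=(t,y)$ and ${\bf k}=(\omega(\xi)+p,\ \xi)$. Here $\omega$ is smooth and periodic, and equals $(k_0^2-\xi^2)^{1/2}$ for $|\xi|\le0.9k_0$. Choose a smooth filter $F=F_1(p)F_2(\xi)$. The factor $F_1$ has small support and equals 1 near $p=0$. The factor $F_2$ is supported in $|\xi|\le(1+\eta)k_0/\sqrt2$. We arrange that $F^2$ and its three quarter-turn rotations sum to 1 on the moat. If the support of $F_1$ is small enough,

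$$1-C\sqrt\epsilon\le\sum_{\rm arcs}F^2\le1+\eta,\qquad F^2\epsilon\ge(1-\eta)F^2J(\xi)p^2,\qquad J=\frac{\omega^2}{2Mk_0^2}.\tag{S3}$$

We treat one arc at a time. Complete $F$ by smooth multipliers with $F^2+F'^2+F''^2=1$. A particle is *active* if it has the outcome $F$.

Let $u$ be smooth, supported in $|x|\le(1+\eta)/2$, with $\sum_ju(x-j)^2=1$. For a width $w$, put $\Delta=2\pi w/(1+\eta)$ and let $c=(\xi_c,y_c)\in w^{-1}\mathbb Z\times\Delta\mathbb Z$. Given a reference value $T$, define

$$\psi(t,c)=\Delta^{1/2}\int\frac{dp\,d\xi}{(2\pi)^2}\,e^{ipt+i\xi y_c+iT\omega(\xi)}\,u\big(w(\xi-\xi_c)\big)\,F\hat\psi,\qquad t\in\mathbb Z,\tag{S4}$$

and likewise for $F'$ and $F''$. By Parseval's identity, $\psi$ is mapped isometrically to a function of the label $z=(\text{outcome},t,c)$. The packet $c$ follows the ray $Y_c(t)=y_c+(T-t)\omega'(\xi_c)$.

Divide the $t$ axis into slabs $S$ of length $\ell$ with centers $t_S$, where $\sqrt R\le\ell\le R/\Lambda$. We use two frames:

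- the *fine* frame, with $w=\sqrt\ell$ and $T=t_S$ for $t\in S$;
- the *channel* frame, with $w=\sqrt R$ and $T=0$.

In both, $\ell\le w^2$ and $|T-t_S|\lesssim w^2$.

Transforming all particles gives a vector $\Psi(z_1,\dots,z_m)$ in color space. We write $\mathbb E$ for averages with weight $|\Psi(z)|^2$. Let $\nabla_i$ be the lattice difference in $t_i$, taken within slabs in the fine frame. By (S3), $\sum_i\|\nabla_i\Psi\|^2\lesssim E$ when each term is restricted to active $i$.

Let $P_{il}$ exchange the colors of $i$ and $l$. By Bose symmetry this is the same as exchanging $z_i$ and $z_l$. Define
$$d_{il}=\frac{|(1+P_{il})\Psi(z)|}{|\Psi(z)|},\qquad d_{ii}=0.$$
The identity $P_{ij}=P_{il}P_{jl}P_{il}$ gives

$$d_{ij}\le2d_{il}+d_{jl}.\tag{S5}$$

Fix $W$ with $w\le W\le\ell$. A *cell* $\mathcal B=(S,B)$ consists of a slab and one interval $B$, with center $Y_B$, from a partition of the line into intervals of length $W$. It contains the $m_{\mathcal B}$ active particles with $t\in S$ and $Y_c(t_S)\in B$. Only $O(R^2/\ell W)$ cells have non-negligible weight.

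Two particles of one cell *cross*, written $l\times i$, if their labels satisfy

$$\theta_{cc'}:=|\xi_c-\xi_{c'}|+1/w\ \ge\ W/\ell.\tag{S6}$$

Let $m_i^\times$ be the number of particles crossing $i$, with $i$ itself counted when $1/w\ge W/\ell$.

To share the kinetic energy among partners we use a weighted count of all particles, active or not:

$$m^*_{\mathcal B}=\sum_{r=W,2W,4W,\dots\le4\ell}\frac Wr\,\#\big\{l:\ |t_l-t_S|\le\Lambda^2\ell,\ |Y_{c_l}(t_S)-Y_B|\le\Lambda^4r\big\}.\tag{S7}$$

Then $m_{\mathcal B}\le m^*_{\mathcal B}$ and $\sum_{\mathcal B}m^*_{\mathcal B}\le\Lambda^7m$. For $i\in\mathcal B$ put $m_i^*=m^*_{\mathcal B}$ and $\rho_i=m_i^\times/m_i^*\le1$. In every configuration,

$$\#\{i:\ m_{\mathcal B(i)}<\Lambda^{-9}m_i^*\}\le m/\Lambda^2.\tag{S8}$$

*Crossing particles are antisymmetric:* The central estimate, valid in either frame, is

$$\mathbb E\sum_{i\ \rm active}\frac1{m_i^*}\sum_{l\times i}d_{il}^2\ \lesssim\ \Lambda^a\ell^2E.\tag{S9}$$

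Fix $i$, $l$ and the labels of all other particles. Let $\psi({\bf r}_1,{\bf r}_2)$ be the remaining amplitude. Then $\psi_s=(1+P_{il})\psi$ is symmetric in its two positions. Fix a slab and shift its center to $t=0$. Let $\beta$ be a smooth bump equal to 1 near the origin, and define the average

$$\bar\psi_{cc'}=\int\frac{d^4k}{(2\pi)^4}\,\beta(\ell p_1)\beta(\ell p_2)\,G_{cc'}(\xi_1,\xi_2)\,\hat\psi_s .$$

Here $G_{cc'}$ is the symmetrized product of the two transverse packets in (S4). Each packet has the form $w^{1/2}e^{i\xi Y_c(t_S)}\tilde u(w(\xi-\xi_c))$, with $\tilde u$ in a bounded set of smooth bumps. The Poincaré inequality, in the frame of this slab, gives

$$\sum_{t,t'\in S}|\psi_s(t,c;t',c')|^2\lesssim\ell^2|\bar\psi_{cc'}|^2+\Lambda^2\ell^2\sum_{|t|,|t'|\le\Lambda\ell}|\nabla\psi_s(t,c;t',c')|^2.\tag{S10}$$

We first write $G$ as a function of the total momentum on the moat. Sort the crossing pairs into dyadic classes $\theta_{cc'}\asymp\theta$. Those with $\theta_{cc'}\le C/w$, for a large constant $C$, form the lowest class. By (S6), it is nonempty only if $W\asymp w\asymp\sqrt\ell$. Put

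$$\Xi=\xi_1+\xi_2,\quad q=\tfrac12(\xi_1-\xi_2),\quad s=p_1+p_2,\quad \zeta=2\omega(\Xi/2)-\omega(\xi_1)-\omega(\xi_2).$$

The total momentum is parametrized by $\Xi$ and $Z=2\omega(\Xi/2)-k_{1x}-k_{2x}=\zeta-s$. Because the moat is curved, $\zeta$ is a smooth function of $(\Xi,q^2)$ with $\partial\zeta/\partial(q^2)\asymp1$.

Since $G$ is even in $q$, we can write $G=h(\Xi,\zeta)$. Outside the lowest class this is a change of variables, with $|q|\asymp\theta$. In the lowest class we rescale $q$ by $w$ and use Whitney's theorem [15]: a smooth even function is a smooth function of $q^2$, with bounds controlled by those of the original function. We extend $h$ smoothly to negative $Z$ on the scale $w^{-2}$.

In all cases $h$ is supported in $|\Xi-\xi_c-\xi_{c'}|\lesssim1/w$ and $|Z|\lesssim\theta^2$. Using $W\theta\ge1$, the chain rule gives

$$\big|\partial_\Xi^j\partial_Z^{j'}\big(e^{-i\Xi Y_B}h\big)\big|\lesssim w\,W^j\,(W/\theta)^{j'},\qquad W/\theta\lesssim\ell.\tag{S11}$$

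Next we split the test function into a contact part and kinetic parts. Put
$$\beta_\lambda=\tilde F(\xi_1)\tilde F(\xi_2)\beta(p_1/\lambda)\beta(p_2/\lambda),$$
where $\tilde F=1$ on $|\xi|\le0.8k_0$ and $\tilde F=0$ for $|\xi|\ge0.9k_0$. Let $\lambda$ run dyadically from $1/\ell$ to a small constant $\lambda_0$. With $h=h(\Xi,Z)$, we have the identity

$$\beta_{1/\ell}G=h+\beta_{1/\ell}\,s\int_0^1\partial_Zh(\Xi,\zeta-\tau s)\,d\tau-\sum_{\lambda<\lambda_0}(\beta_{2\lambda}-\beta_\lambda)h-(1-\beta_{\lambda_0})h.\tag{S12}$$

Let $D({\bf k})$ be smooth and real, with $D^2\asymp\epsilon$, and write $D_{1,2}=D({\bf k}_{1,2})$. Every term of (S12) after the first has the form $D_1A+D_2A'$.

- For the second term this holds because $p/D$ is smooth on the arc. We assign it $\lambda=1/\ell$.
- For the terms of the sum, $D_1^2+D_2^2\asymp\lambda^2$ on the support. We divide by this quantity and obtain $|A|,|A'|\lesssim|h|/\lambda$.
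- The last term is treated in the same way, with $\lambda=\lambda_0$. The support of $h$ stays away from zero total momentum, and $2k_0<\pi$ excludes umklapp. Two distinct circles meet in at most two points, so any moat pair with such a total momentum lies near the arc. By compactness, $D_1^2+D_2^2\gtrsim1$ on the support of this term.

To each term associate the length $r=W(1+\sqrt\lambda/\theta)$, rounded up to a dyadic multiple of $W$. We need two properties of $A$, and the same arguments apply to $A'$.

The first is localization. For $\lambda<\lambda_0$ we have $|q|\lesssim\theta+\sqrt\lambda$ on the support, while for the last term $r\asymp W/\theta$. By (S11), once $e^{i\Xi Y_B}$ is removed, each $p$ derivative of $A$ costs $O(\ell)$ and each $\xi$ derivative costs $O(r)$. Let $Y$ be the coordinate conjugate to $\xi$ at fixed $p$. Then $A$ is negligible unless both particles satisfy $|t|\le\Lambda\ell$ and $|Y-Y_B|\le\Lambda r$.

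The second is near-orthogonality. For coefficients $\alpha_{cc'}$ indexed by the pairs of one class in the slab,

$$\Big\|\sum\alpha_{cc'}h_{cc'}\Big\|^2\lesssim\theta\|\alpha\|^2,\qquad\Big\|\sum\alpha_{cc'}A_{cc'}\Big\|^2\lesssim\frac Wr\|\alpha\|^2.\tag{S13}$$

Outside the lowest class, the frame property gives $\|\sum\alpha G\|\lesssim\|\alpha\|$. It also gives $\|\partial_q\sum\alpha G\|\lesssim W\|\alpha\|$, because the two rays of a pair are within $W$ of each other. The Jacobian $|\partial_q\zeta|\asymp\theta$ then yields the first bound in (S13), together with
$$\Big\|\partial_Z\sum\alpha h\Big\|^2\lesssim\theta\ell^2\|\alpha\|^2.$$
Integration over $|p_{1,2}|\lesssim1/\ell$ now gives (S13) for the second term of (S12), for which $r\asymp W$.

In the lowest class there are $O(1)$ pairs for each $B$ and $\xi_c$. By (S11), $\|h\|^2\lesssim\theta$, and the second term has $\|A\|^2\lesssim1$. Overlaps vanish unless the values of $\xi_c$ are within $O(1/w)$. Integration by parts in $\Xi$ shows that they decay rapidly in $|Y_B-Y_{B'}|/w$. Schur's test gives the same two conclusions.

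For the remaining terms of (S12), $A$ is $h$ times a factor independent of $(c,c')$. At fixed total momentum in the support of $h$, the set $|p_{1,2}|\lesssim\lambda$ has measure $O(\lambda^2/(\theta+\sqrt\lambda))$. The squared norm is therefore at most $C\|\alpha\|^2\theta/(\theta+\sqrt\lambda)\asymp\|\alpha\|^2W/r$. This completes (S13).

We can now sum. The first term of (S12) depends only on the total momentum, so it tests only $\psi_s({\bf r},{\bf r})$. By (S11) and (S13), its squares sum to at most $C\sum_{|t|\le\Lambda\ell}|\psi({\bf r},{\bf r})|^2$. Summed over slabs and particle pairs, this is at most $C\Lambda$ times the interaction energy. Since $m_i^*\ge1$, it satisfies (S9).

For the other terms, group the intervals $B$ into intervals $I$ of length $r$. Let $Q_I$ project onto $|t|\le2\Lambda\ell$, $|Y-Y_I|\le2\Lambda r$. Localization and the dual form of (S13) give

$$\sum_{B\subset I}\sum_{c,c'}\Big|\int A_{cc'}D_1\hat\psi_s\Big|^2\lesssim\frac Wr\,\|(Q_I\otimes Q_I)D_1\psi_s\|^2.\tag{S14}$$

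The gradient sum in (S10) obeys the same bound, with $r=W$ and both $D_1$ and $D_2$, since $(e^{ip}-1)F/D$ is smooth. By the symmetry between $i$ and $l$, it suffices to estimate $\|(Q_I\otimes Q_I)D_i\psi\|^2$.

Let $\mathcal A_I$ be the set of labels with $|t|\le\Lambda^2\ell$ and $|Y_c(t_S)-Y_I|\le\Lambda^3r$. A function in the range of $Q_I$ has negligible weight on all other labels. Indeed, the relevant packets have $|T-t_S|\lesssim\Lambda w^2$, so they spread by only $O(\Lambda w)$. We may therefore replace $Q_I$ on particle $l$ by the indicator of $z_l\in\mathcal A_I$.

Let $m_I$ count the particles other than $i$ and $l$ in $\mathcal A_I$. If $i$ and $l$ lie in a cell with $B\subset I$, then (S7) gives $m_i^*\ge1+(W/r)m_I$. This lower bound does not involve the labels of $i$ and $l$, so it may be used as a weight in (S14). In every configuration of the particles other than $i$,

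$$\sum_{l\ne i}\frac{(W/r)\,1(z_l\in\mathcal A_I)}{1+(W/r)m_I}\le1.$$

What remains is $\sum_{S,I}\|Q_I^{(i)}D_i\Psi\|^2\lesssim\Lambda^2\|D_i\Psi\|^2$, and $\sum_i\|D_i\Psi\|^2\lesssim E$. The sums over $\theta$ and $\lambda$ cost only powers of $\log R$. This proves (S9).

*Exclusion and color counting:* Call an active particle *doubled* if another active particle has the same slab and the same $c$. We claim that

$$\mathbb E\sum_{i\ \rm doubled}\rho_i\lesssim\Lambda^a\ell^2E.\tag{S15}$$

Suppose $N\ge2$ particles share a slab and a label $c$. They have the same crossing partners and the same value of $\rho$. For two of them, $4=d_{ij}^2+\bar d_{ij}^{\,2}$, where $\bar d$ is defined like $d$ with $1-P_{ij}$. By (S5),
$$m_i^\times d_{ij}^2\le\sum_{l\times i}\big(8d_{il}^2+2d_{jl}^2\big).$$
Summing over ordered pairs gives

$$4N\rho\le\sum_i\frac{10}{m_i^*}\sum_{l\times i}d_{il}^2+\frac1{N-1}\sum_{i\ne j}\bar d_{ij}^{\,2}.$$

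The first term is controlled by (S9). The function $(1-P_{ij})\Psi$ is odd under $t_i\leftrightarrow t_j$, so it has zero mean on $S\times S$. The Poincaré inequality bounds the total expectation of the second term by $C\ell^2\sum_i\|\nabla_i\Psi\|^2$. This proves (S15).

A limited number of colors restricts antisymmetry. For any set of indices $l\ne i$, the sum $\sum_lP_{il}$ is a Jucys–Murphy element. Its eigenvalues are contents of boxes of Young diagrams [16]. Only diagrams with at most $\mathcal N$ rows occur, so the eigenvalues are at least $1-\mathcal N$. Hence $\sum_{l\times i}d_{il}^2\ge2(m_i^\times-\mathcal N)$, and (S9) gives

$$\mathbb E\sum_{i\ \rm active}\frac{(m_i^\times-\mathcal N)_+}{m_i^*}\lesssim\Lambda^a\ell^2E.\tag{S16}$$

*Abundance of partners:* These estimates are useful because $\rho_i$ is rarely small. In either frame,

$$\mathbb E\,\#\{i\ {\rm active}:\rho_i<\Lambda^{-10}\}\lesssim\frac m\Lambda+\Lambda^a\Big(\ell^2E+\frac{R^2W}{\ell^2}\Big).\tag{S17}$$

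Start with the fine frame and $W=w=\sqrt\ell$. All particles of a cell then cross, so $\rho_i=m_{\mathcal B}/m^*_{\mathcal B}$. By (S8) and (S15), the number $X$ of doubled particles in the fine frame satisfies

$$\mathbb EX\lesssim m/\Lambda^2+\Lambda^a\ell^2E.\tag{S18}$$

Now take either frame and a general $W$. Cover each cell by boundedly overlapping sets $\mathcal C$, obtained by restricting $\xi_c$ to windows of length $3W/\ell$. Choose them so that any particle lies in one $\mathcal C$ together with all particles of its cell that do not cross it.

Let $\mathcal C^+$ be the set of active fine labels in the same slab, within $\Lambda W$ of $B$ and within $CW/\ell$ of the window. It contains at most $N_0\asymp\Lambda W^2/\ell$ values of $c$. Each fine label belongs to $O(\Lambda)$ such sets.

Let $\Pi$ and $\Pi_+$ be the one-particle operators that give the probabilities of $\mathcal C$ and $\mathcal C^+$. Packets in $\mathcal C$ have negligible overlap with fine packets outside $\mathcal C^+$. Expanding in the fine frame gives $\Pi\le2\Pi_+$, up to a negligible error.

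For the function $f_x(N)=N[1-(1-x)^{N-1}]$ we have

$$\mathbb Ef_x(m_{\mathcal C})=\sum_i\Big\langle\Pi^{(i)}\Big[1-\prod_{l\ne i}\big(1-x\Pi^{(l)}\big)\Big]\Big\rangle .$$

The factors act on different particles, so the right side is increasing in $\Pi$ as long as $0\le x\Pi\le1$. Therefore $\mathbb Ef_x(m_{\mathcal C})\le2\,\mathbb Ef_{2x}(m_{\mathcal C^+})$, with the right side evaluated in the fine frame.

Let $X_{\mathcal C}$ count the doubled particles in $\mathcal C^+$, so that $m_{\mathcal C^+}\le N_0+X_{\mathcal C}$. Treating the cases $X_{\mathcal C}\le N_0$ and $X_{\mathcal C}>N_0$ separately gives
$$f_{2x}(m_{\mathcal C^+})\le4xN_0\,m_{\mathcal C^+}+2X_{\mathcal C}.$$
Choose $x=1/(\Lambda^2N_0)$. By (S18),

$$\sum_{\mathcal C}\mathbb Ef_x(m_{\mathcal C})\lesssim m/\Lambda+\Lambda^a\ell^2E.\tag{S19}$$

Consider a particle with $m_i^\times<m_{\mathcal B}/2$. If $m_{\mathcal B}>2/x$, it lies in a set with $m_{\mathcal C}>1/x$. There $f_x(m_{\mathcal C})\gtrsim m_{\mathcal C}$, so such particles are counted by (S19). The cells with $m_{\mathcal B}\le2/x$ hold only $O(\Lambda^3R^2W/\ell^2)$ particles in total. Every other particle has $\rho_i\ge\Lambda^{-9}/2$, apart from those counted in (S8). This proves (S17).

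*Energy of the channels:* We now prove (3). Let $L=K/n$ and $R=KL$, with $K$ large and fixed. Let $\mu$ be a fixed multiple of $n^2$. The free-fermion pressure is

$$\mathcal P(\mu)=\max_{n'}\,[\mu n'-n'e_F(n')]=\frac{2k_0}{3\pi}\sqrt{2M}\,\mu^{3/2}.$$

We claim that, for $m\le2nR^2$ and small $n$,

$$E_R(m)-\mu m\ge-(1+C\eta+C/K)\,\mathcal P(\mu)R^2,\tag{S20}$$

with $C$ independent of $\eta$ and $K$. We may assume $E\le\mu m$, so that $E\lesssim1/R$.

Use the channel frame with $\ell=R^{0.9}$ and $W=R^{0.6}$, and take $\delta$ sufficiently small. By (S17), the expected number of active particles with $\rho_i<\Lambda^{-10}$ is $X_2=o(R)$. By (S15), the expected number of doubled particles with $\rho_i\ge\Lambda^{-11}$ is $X_1\lesssim\Lambda^aR^{0.8}$.

Cut the $t$ axis into segments of length $L$, each a union of slabs, and drop the hopping between segments. Fix the outcome, the channel $c$ and the segment of every particle. Divide the active particles of each channel segment into groups of a fixed size $m_0$ and one smaller group. The division depends only on the data just fixed.

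We first show that particles in a group are effectively impenetrable:

$$\mathcal D:=L\sum_{i\ne j}{\rm Prob}\,(i,j\text{ are in one group and }t_i=t_j)=o(R).\tag{S21}$$

Let $\mathcal R$ be the event that $\rho_i\ge\Lambda^{-11}$ after $t_j$ is moved to $t_i$. This event does not depend on $t_j$. Particles of one channel do not cross, since $1/w<W/\ell$. Moving $j$ therefore leaves $m_i^\times$ unchanged, and it changes $m_i^*\ge1$ by at most 2. So outside $\mathcal R$ we have $\rho_i<\Lambda^{-10}$ in the actual configuration.

For any interval $\mathcal J$ containing $t_i$,

$$|\Psi|^2_{t_j=t_i}\le\frac1{|\mathcal J|}\sum_{t_j\in\mathcal J}|\Psi|^2+2\Big(\sum_{\mathcal J}|\Psi|^2\Big)^{1/2}\Big(\sum_{\mathcal J}|\nabla_j\Psi|^2\Big)^{1/2}.$$

Take $\mathcal J$ to be the slab of $i$ on $\mathcal R$, and the whole segment otherwise. Each particle has fewer than $m_0$ partners in its group, so

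$$\mathcal D\lesssim\frac L\ell X_1+L\sqrt{X_1E}+X_2+L\sqrt{X_2E}=o(R).$$

We also need a penalized form of Girardeau's result. For $N\le m_0$, large $L$ and any function $f$ on $\{1,\dots,L\}^N$,

$$L^2\|\nabla f\|^2+C_{m_0}L\|f\|^2_{\rm diag}\ge\Big(\pi^2\sum_{j=0}^{N-1}j^2-1\Big)\|f\|^2.\tag{S22}$$

The norm $\|\cdot\|_{\rm diag}$ is restricted to points where two coordinates coincide.

Suppose (S22) failed along a sequence with $L\to\infty$ and $C_{m_0}\to\infty$. Normalized linear interpolations would be bounded in $H^1([0,1]^N)$. A subsequence would converge in $L^2$, together with its traces, to a function vanishing on all planes $t_i=t_j$. On each ordered sector this limit extends to an antisymmetric $H^1$ function. Its energy is then at least the free-fermion Neumann value $\pi^2\sum j^2$, a contradiction.

Apply (S22) to each group, componentwise in the other variables, with kinetic coefficient $J=J(\xi_c)$. By (S21), the diagonal terms total $O(\mathcal D/L^2)=o(1/R)$. Choose $m_0$ so large, depending on $K$, that a full group has energy at least $\mu m_0$. After $\mu$ per particle is subtracted, each channel segment contributes at least

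$$-\sum_{j\ge0}\Big(\mu-\frac{J\pi^2j^2}{L^2}\Big)_+-\frac J{L^2}\ \ge\ -\frac{2L\mu^{3/2}}{3\pi\sqrt J}\,(1+C/K).$$

For each $\xi_c$, at most $(R+CL)^2/(L\Delta)$ channel segments have non-negligible weight. Moreover,

$$\sum_{\xi_c}\frac{1}{\Delta\sqrt{J(\xi_c)}}\ \to\ \frac{1+\eta}{2\pi}\int\frac{d\xi}{\sqrt J}=\frac{1+\eta}{2\pi}\sqrt{2M}\times(\text{length of the arc}).$$

The four arcs have total length $2\pi k_0(1+O(\eta))$. Their contributions therefore add up to the right side of (S20).

By (S3), the quantity that we have bounded from below is at most
$$(1+C\eta)E-\mu m+C\mu\sqrt{mE}.$$
The last term is $o(1/R)$, and $\eta E\le C\eta\,\mathcal PR^2$. This proves (S20).

Apply (S20) first with $m=2nR^2$ and $\mu=3e_F(2n)$. For small $\eta$ and large $K$ it gives $E_R(m)/m\ge3e_F(n)$, and monotonicity extends this to all larger $m$. Hence (S20) holds for every $m$ when $\mu=3e_F(n)$. For this $\mu$ we have $\mathcal P=2ne_F$, and (S2) becomes

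$$(1+\eta)\,e_{\mathcal N}(n)\ge(1-C\eta-C/K)\,e_F(n)-C_\eta n^2/K^4 .$$

No estimate used here depends on $\mathcal N$. Letting $n\to0$, then $K\to\infty$, then $\eta\to0$ proves (3). Together with the upper bound, it proves (4).

*Energy with few colors:* It remains to prove the lower bound in (5). Fix $\eta$, and take $R=1/n$ and $m=nR^2/4$. Let $a$ be an exponent valid in (S16) and (S17), and put $b=a+12$.

Assume first that $\mathcal N\le\Lambda^{-6b}/n$. Use the fine frame with

$$\ell^3=\Lambda^{3b}\mathcal N/n^2,\qquad W=\Lambda^{-b}n\ell^2 .$$

These satisfy $\sqrt\ell\le W\le\ell$ and $\sqrt R\le\ell\le R/\Lambda$.

Suppose that $\ell^2E\le\Lambda^{-b}m$. By (S3), one of the four arcs has at least $m/5$ active particles on average. By (S17), all but $O(m/\Lambda)$ of them have $\rho_i\ge\Lambda^{-10}$.

Among these, a particle with $m_i^\times<2\mathcal N$ lies in a cell with $m_{\mathcal B}\le2\mathcal N\Lambda^{10}$. Such cells hold
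$$O\big(\mathcal N\Lambda^{10}R^2/\ell W\big)=O\big(m\Lambda^{10-2b}\big)$$
particles in total. Every remaining particle contributes at least $\Lambda^{-10}/2$ to (S16). This gives $\Lambda^{-10}\lesssim\Lambda^{a-b}$, which is false for large $R$. Consequently,

$$\frac{E_R(m)}m\ge\frac{\Lambda^{-b}}{\ell^2}=\Lambda^{-3b}\Big(\frac{n^2}{\mathcal N}\Big)^{2/3}\ge\Lambda^bn^2.\tag{S23}$$

By monotonicity the same bound holds for boxes with more than $m$ particles. Boxes with at least $m$ particles contain at least half of the gas. The localization error in (S2) is $O(n^2)$, which is small compared with (S23). Thus $e_{\mathcal N}\gtrsim\Lambda^{-3b}(n^2/\mathcal N)^{2/3}$.

In the remaining range $\Lambda^{-6b}/n<\mathcal N\le1/n$, Eq. (3) gives $e_{\mathcal N}\gtrsim n^2\ge\Lambda^{-4b}(n^2/\mathcal N)^{2/3}$. Choosing $\delta\le\gamma/4b$ completes the proof of (5).

## References

1. M. Girardeau, J. Math. Phys. **1**, 516 (1960).
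2. T. A. Sedrakyan, V. M. Galitski and A. Kamenev, Phys. Rev. Lett. **115**, 195301 (2015); arXiv:1506.00721.
3. T. A. Sedrakyan, A. Kamenev and L. I. Glazman, arXiv:1208.6266; T. A. Sedrakyan, L. I. Glazman and A. Kamenev, arXiv:1303.7272.
4. S. Gopalakrishnan, A. Lamacraft and P. M. Goldbart, arXiv:1106.2552.
5. C. A. Bracamontes, J. Maslek and J. V. Porto, Phys. Rev. Lett. **128**, 213401 (2022).
6. C. Wei and T. A. Sedrakyan, arXiv:2212.12988.
7. L. Maisel Licerán, S. H. Boeve and H. T. C. Stoof, arXiv:2602.18194.
8. E. Berg, M. S. Rudner and S. A. Kivelson, arXiv:1108.1222.
9. L. Herviou, arXiv:2610.14183.
10. S. Sur and K. Yang, Phys. Rev. B **100**, 024519 (2019).
11. E. Eisenberg and E. H. Lieb, Phys. Rev. Lett. **89**, 220403 (2002).
12. B. Mukherjee, J. M. Hutson and K. R. A. Hazzard, arXiv:2404.15957; B. Mukherjee and J. M. Hutson, arXiv:2410.19068.
13. E. H. Lieb and J. Yngvason, Phys. Rev. Lett. **80**, 2504 (1998).
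14. C. Fefferman, Israel J. Math. **15**, 44 (1973); A. Córdoba, Amer. J. Math. **99**, 1 (1977).
15. H. Whitney, Duke Math. J. **10**, 159 (1943). For the bounded extension across $Z=0$, see R. T. Seeley, Proc. Amer. Math. Soc. **15**, 625 (1964).
16. A.-A. A. Jucys, Rep. Math. Phys. **5**, 107 (1974); G. E. Murphy, J. Algebra **69**, 287 (1981).
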